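\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\FPTAS}{\mathsf{FPTAS}}
\newcommand{\FPRAS}{\mathsf{FPRAS}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}
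\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}

\title{Deterministic Counting for the Hardcore Model on Locally Tree-like\\ Bipartite Expanders throughout the Non-uniqueness Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Fix a degree $\Delta\ge3$, a fugacity $\lambda$ above the uniqueness threshold $\lambda_c(\Delta)$, and an expansion constant $h>0$, however small. We give a deterministic $\FPTAS$ and a polynomial-time sampler for the hardcore model on every $\Delta$-regular bipartite $h$-expander whose girth exceeds a constant depending on $\Delta,\lambda,h$. Logarithmically many short cycles are also allowed. In particular, random regular bipartite graphs of every degree admit an $\FPTAS$ at every fugacity other than $\lambda_c(\Delta)$, and its success on a given graph can be certified efficiently. The known algorithms for the whole non-uniqueness regime are randomized, and their analysis needs the graph to be random. Our proof shows that the Bethe approximation is accurate on bipartite graphs of large girth with arbitrary vertex fugacities, and derives from this a Peierls estimate inside each phase. That estimate allows a linear program to compute the marginals of a phase.
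\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(X,Y,E)$ be a $\Delta$-regular bipartite graph, and write $V=X\cup Y$ and $n=|V|$. We call $G$ an {\bf $h$-expander} if at least $h|S|$ edges leave each set $S\subseteq V$ with $|S|\le n/2$. Let $B_t(S)$ be the set of vertices within distance $t$ of $S$. The following parameter measures how far $G$ is from having large girth.

\begin{definition}[Exceptional vertices]
For an integer $g\ge1$, let $K_g(G)$ be the set of vertices $v$ for which $G[B_g(v)]$ contains a cycle, and let $k_g(G)=|K_g(G)|$.
\end{definition}

Thus $k_g(G)=0$ if the girth exceeds $2g+1$. In general $k_g(G)$ is at most $\Delta^{g+1}$ times the number of cycles of length at most $2g+1$.

\paragraph{Hardcore Model.}
The hardcore model at fugacity $\lambda>0$ gives an independent set $I$ the probability $\mu(I)=\lambda^{|I|}/Z_G(\lambda)$, where the normalizing constant $Z_G(\lambda)$ is the {\it partition function}. Its complexity changes at the tree uniqueness threshold $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. On all graphs of maximum degree $\Delta$ there is an $\FPTAS$ for $\lambda<\lambda_c(\Delta)$ \cite{Wei06} and an $\FPRAS$ at $\lambda=\lambda_c(\Delta)$ \cite{CCYZ25}, with efficient samplers in both cases. Above the threshold the bipartite problem is $\BIS$-hard \cite{CGG16}, even for regular graphs \cite{Nar26a}.

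Random regular bipartite graphs are easier. Kocurek, Oveis Gharan and Tjowasi \cite{KOT26} gave an $\FPRAS$ on them for $\lambda\lesssim1/\sqrt\Delta$. For large $\Delta$ this range overlaps that of the polymer method of Jenssen, Keevash and Perkins \cite{JKP20}, and the two together cover all fugacities. This result has since been extended in two directions.

\begin{theorem}[Narang and Perkins \cite{NP26}]\label{thm:NP}
For all sufficiently large $\Delta$ and all $\lambda>0$, there are an $\FPRAS$ and an efficient sampler on $\Delta$-regular bipartite graphs whose second adjacency eigenvalue is at most $c(\Delta^2/\log(e\Delta))^{1/3}$. Here $c>0$ is an absolute constant.
\end{theorem}

\begin{theorem}[Galanis and \v{S}tefankovi\v{c} \cite{GS26}]\label{thm:GS}
Fix $\Delta\ge3$, $\lambda>\lambda_c(\Delta)$ and $A>0$. With high probability over a random $\Delta$-regular bipartite graph, one can sample from $\mu$ to total variation error $n^{-A}$ in time $n^{2+o(1)}$.
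\end{theorem}

The first theorem needs large degree and strong expansion, and the second needs a random graph. Both give randomized algorithms. We give a deterministic counting algorithm that works at every degree, at every $\lambda>\lambda_c(\Delta)$ and for every expansion constant, provided the graph has few short cycles.

\subsection{Main results}

In algorithmic statements, $\lambda$ is a fixed rational number.

\begin{theorem}[Main]\label{thm:main}
For every $\Delta\ge3$, $\lambda>\lambda_c(\Delta)$ and $h>0$ there are constants $g$ and $C$ with the following property. Given a $\Delta$-regular bipartite $h$-expander $G$ and $\eps\in(0,1)$, in time $(2^{k_g(G)}n/\eps)^C$ one can
\begin{enumerate}
\item deterministically compute $\hat Z$ with $(1-\eps)Z_G(\lambda)\le\hat Z\le(1+\eps)Z_G(\lambda)$, and
\item sample an independent set whose law is within total variation distance $\eps$ of $\mu$.
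\end{enumerate}
\end{theorem}

The theorem gives an $\FPTAS$ on every family of regular bipartite expanders whose girth tends to infinity. It also applies to random graphs.

\begin{corollary}\label{cor:random}
Fix $\Delta\ge3$ and a fugacity $\lambda\ne\lambda_c(\Delta)$. There is a class of graphs, recognizable in polynomial time, that contains a random $\Delta$-regular bipartite graph with high probability and on which the hardcore model has an $\FPTAS$ and a sampler running in time polynomial in $n/\eps$.
\end{corollary}

\begin{proof}
For $\lambda<\lambda_c(\Delta)$ this is \cite{Wei06}. Otherwise let $h=(\Delta-2\sqrt{\Delta-1})/4$ and take $g$ from Theorem~\ref{thm:main}. Consider the $\Delta$-regular bipartite graphs with second eigenvalue at most $\Delta-2h$ and with $k_g(G)\le\log_2n$. They are $h$-expanders by Cheeger's inequality. With high probability a random graph meets the first condition by \cite{BDH22}. It meets the second because its expected number of cycles of each fixed length is bounded \cite{Wor99}.
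\end{proof}

As far as we know, the $\FPTAS$ on random graphs is new at every degree. For large $\Delta$, deterministic algorithms above the threshold required $\lambda\gtrsim(\log\Delta)/\Delta$ \cite{CGSV22,NP26}. For unweighted independent sets they were available when $\Delta\le5$ \cite{Wei06} and when $\Delta\ge53$ \cite{LLLM19}, and the corollary covers all $\Delta$. At the single value $\lambda=\lambda_c(\Delta)$ we add nothing to the $\FPRAS$ of \cite{CCYZ25}.

We now describe the objects used in the proof. For the rest of the paper, fix $\Delta\ge3$, $\lambda>\lambda_c(\Delta)$ and $h>0$, and let $G$ be a $\Delta$-regular bipartite $h$-expander. Write $d=\Delta-1$, $K=K_g(G)$ and $k=|K|$. A statement holds for {\bf sufficiently tree-like} $G$ if there are $g_0$ and $\delta_0>0$ such that it holds whenever $g\ge g_0$ and $k+1\le\delta_0n$. The thresholds $g_0,\delta_0$ may depend on the constants fixed in the statement. Note that the second condition forces $n$ to be large.

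The tree recursion
\begin{equation}\label{eq:fixed}
x=\frac{\lambda}{(1+y)^d},\qquad y=\frac{\lambda}{(1+x)^d}
\end{equation}
has a unique solution with $x>y>0$. Let $(x_v,\bar x_v,s_v)$ be $(x,y,-1)$ for $v\in X$ and $(y,x,+1)$ for $v\in Y$, and put
\[
p_v=\frac{x_v}{1+x+y},\qquad q_v=\frac{x_v}{1+x_v},\qquad a=\frac{x-y}{1+x+y}.
\]
We write $p_X,p_Y,q_X,q_Y$ for the values on the two sides, and we identify an independent set with its indicator vector $\sigma$. The numbers $p_v$ are the marginals of the Gibbs measure on the infinite tree that favors $X$. The variable $\xi_v=s_v(\sigma_v-p_v)$ measures deviation from this measure toward the one that favors $Y$, under which $\xi_v$ has mean $a$.

\begin{definition}[Cavity model and its phase]
For $W\subseteq V$, let $\mu_W$ be the hardcore model on $G[W]$ with fugacities
\[
\lambda^W_v=\lambda(1+\bar x_v)^{-|N(v)\setminus W|}
\]
and weights $\wt_W(\sigma)=\prod_{v\in\sigma}\lambda_v^W$. Let $M_W=\sum_{v\in W}\xi_v$ and $\Omega_W=\{\sigma:M_W<an/2\}$. The {\bf phase} of $W$ is the law $\pi_W=\mu_W(\cdot\mid\Omega_W)$, and $Z^+_W$ is the total weight of $\Omega_W$.
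\end{definition}

In $\mu_W$, each deleted neighbor is replaced by the field that it would exert on the tree. We have $\mu_V=\mu$, and $\Omega_V$ consists of the independent sets with more vertices in $X$ than in $Y$. Theorem~\ref{thm:main} follows from the next three statements.

\begin{theorem}[Separation of phases]\label{thm:phases}
For every $\delta\in(0,a/4]$ there is $c_\delta>0$ such that, for sufficiently tree-like $G$ and all $W\subseteq V$,
\[
\mu_W\big(\delta n\le M_W\le(a-\delta)n\big)\le e^{-c_\delta n}\mu_W(\Omega_W).
\]
\end{theorem}

We abbreviate $c_*=c_{a/4}$.

\begin{theorem}[Marginals of a phase]\label{thm:marginals}
Let $G$ be sufficiently tree-like. Given $S\subseteq W\subseteq V$ and $\zeta\in(0,1)$, the marginal of $\pi_W$ on $S$ can be computed deterministically to total variation error $\zeta$ in time $(2^{|S|+k}n/\zeta)^{O(1)}$.
\end{theorem}

\begin{theorem}[Sampling a phase]\label{thm:sampling}
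Let $G$ be sufficiently tree-like. One can sample from $\pi_V$ to total variation error $\eps$ in time $(2^kn/\eps)^{O(1)}$.
\end{theorem}

The last statement takes the place of moment computations over a random graph. It assumes neither regularity nor expansion. The Bethe functional $\cB$ is recalled in Section~\ref{sec:bethedef}.

\begin{theorem}[Accuracy of the Bethe approximation]\label{thm:bethe}
Consider a hardcore model with fugacities in $[1/A,A]$ and partition function $Z$ on an $N$-vertex bipartite graph of maximum degree at most $\Delta$. Suppose that deleting $k$ vertices destroys all cycles of length at most $g$. Then
\[
0\le\log Z-\max\cB\le C(\Delta,A)\Big(\frac N{\sqrt g}+k\Big).
\]
\end{theorem}

The first inequality is Ruozzi's \cite{Ruo12}. We prove the second.

\subsection{Related work and discussion}

\paragraph{Algorithms above the threshold.}
The polymer method gives algorithms on bipartite expanders and random graphs when the fugacity is well above $\lambda_c(\Delta)$ \cite{JKP20,LLLM19,CGSV22,NP26}. Narang \cite{Nar26b} treats regular bipartite graphs of girth $g$ with no expansion hypothesis, at sufficiently large fugacity and in time $\exp(O(ne^{-g}))\,\mathrm{poly}(n/\eps)$. Li, Liu and Yang \cite{LLY26} give a deterministic algorithm for a different system, the antiferromagnetic Potts model, on random regular bipartite graphs.

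The closest work is \cite{GS26}, which bases low-temperature sampling on the fact that two independent samples from one phase disagree only in small components. We use this principle too. There it is verified through planted random graph models and turned into a weak Poincar\'e inequality. Here we prove it for a fixed graph, in a form that can be expressed by linear constraints.

The earlier results retain some advantages. Theorem~\ref{thm:NP} allows arbitrarily many short cycles. The sampler of Theorem~\ref{thm:GS} is much faster than ours, and \cite{GS26} also analyzes Glauber dynamics. Our constants $g$ and $C$ depend on $\Delta,\lambda,h$ and are very large.

\paragraph{Sources of the techniques.}
For uniform fugacity on locally tree-like regular bipartite graphs, the limiting free energy and the local structure of the phases were found by Sly and Sun \cite{SS14}, following work on the Ising model \cite{DM10,MMS12}. Those results concern typical vertices, whereas we need exponential tail bounds at every location. Theorem~\ref{thm:bethe} is proved by revealing spins one at a time, as in pinning and correlation rounding \cite{Mon08,RT12,JKR19}. The concentration of tree messages in Lemma~\ref{lem:cost} is in the spirit of Martinelli, Sinclair and Weitz \cite{MSW07}. The exchange of two samples on a disagreement component is taken from van den Berg and Steif \cite{BS94}. Moitra \cite{Moi19} introduced the use of a linear program to simulate a coupling; see also \cite{CFG24}. Linear programs built from local Gibbs equations are studied by Fawzi and Fawzi \cite{FF25}. Both phases satisfy those equations up to negligible error, so our program has further constraints that select one of them.

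\subsection{Proof overview}

\paragraph{Part (i): Atypical regions are rare.}
On a regular graph the Bethe functional is a sum of identical edge terms, each maximized at the two tree solutions. Expansion makes it costly to use different solutions in different places. With Theorem~\ref{thm:bethe}, this gives sub-Gaussian bounds for $\mu_W$ with an additive error $O(|W|/\sqrt g+k)$ in the exponent. That is enough for Theorem~\ref{thm:phases}. It says nothing directly about events on $O(\log n)$ vertices.

To handle such events, call a subtree of constant height $j$ {\it bad} if its leaves push the message at its root away from the tree solution. We show that $u$ given disjoint subtrees are all bad with probability at most $e^{-j^6(u-k)}$. Consider the family that violates this bound by the largest factor, and condition on its being bad. By maximality, any further subtree is still unlikely to be bad, so the effect of the conditioning dies out within a constant distance. Monotonicity then lets us replace $G$ by the cavity model on a neighborhood of the family and of $K$. There the additive error is only $O(u+k)$.

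\paragraph{Part (ii): Overview of Theorems~\ref{thm:marginals} and~\ref{thm:sampling}.}
A large disagreement component contains many well-separated paths of constant length. By Part (i), the probability that a sample alternates along all of these paths is not much larger than on the tree. These explicit bounds suffice for a union bound, and each is linear in the law of a single sample. We impose them, together with the local Gibbs equations, on a consistent family of marginals on sets of logarithmic size. An exchange argument shows that every feasible solution is close to $\pi_W$ on $S$. The same exchange converts a sample from $\pi_W$ into a sample from $\pi_{W\cup\{v\}}$.

\paragraph{Part (iii): From one phase to the whole model.}
The main theorem now follows by adding the vertices one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $g$ and $\delta_0\le c_*$ for which Theorem~\ref{thm:phases} (with $\delta=a/4$) and Theorems~\ref{thm:marginals} and~\ref{thm:sampling} hold. If $k+1+\log(n/\eps)>\delta_0n$, we can list all independent sets within the allowed time. Otherwise the three theorems apply and $e^{-c_*n}\le\eps/n$.

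Let $v\notin W$, $W'=W\cup\{v\}$ and $S=N(v)\cap W$. The extensions to $W'$ of an independent set $\sigma$ of $G[W]$ have total weight $\wt_W(\sigma)\chi(\sigma)$, where
\begin{equation}\label{eq:chi}
\chi(\sigma)=(1+x_v)^{|\sigma\cap S|}\big(1+\lambda_v^{W'}\one[\sigma\cap S=\varnothing]\big).
\end{equation}
This function depends only on $\sigma_S$ and lies between $1$ and a constant. Unless $|M_W-an/2|\le1$, an extension belongs to $\Omega_{W'}$ exactly when $\sigma\in\Omega_W$. Theorem~\ref{thm:phases} therefore gives
\[
Z^+_{W'}/Z^+_W=\E_{\pi_W}[\chi]+O(e^{-c_*n}).
\]
By Theorem~\ref{thm:marginals} we can compute this ratio to relative error $O(\eps/n)$. Starting from $Z^+_\varnothing=1$, we obtain $Z_V^+$ to relative error $O(\eps)$.

Exchanging the roles of $X$ and $Y$ gives the weight $Z_V^-$ of the independent sets with more vertices in $Y$. Balanced sets have $M_V=an/2$, so their total weight is at most $e^{-c_*n}Z_V^+$. Hence the sum of the two estimates approximates $Z_G(\lambda)$ to relative error $O(\eps)$. To sample, choose a side with probability proportional to its estimate and apply Theorem~\ref{thm:sampling}. Finally, rescale $\eps$ by a constant.
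\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:props} proves Theorems~\ref{thm:bethe} and~\ref{thm:phases}. The Peierls estimate is in Section~\ref{sec:peierls}, and Section~\ref{sec:algo} uses it to prove Theorems~\ref{thm:marginals} and~\ref{thm:sampling}. Appendix~\ref{app:numerics} verifies two inequalities for the solution of \eqref{eq:fixed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Logarithms are natural. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\Delta,\lambda,h$ and may change between occurrences. We often use $|B_t(S)|\le\Delta^{t+1}|S|$. Distances are always measured in $G$.

Fix $W\subseteq V$. For $Q\subseteq W$, let $\partial Q$ be the set of vertices of $W\setminus Q$ with a neighbor in $Q$. For $\tau\in\{0,1\}^{\partial Q}$, let $\mu_Q^\tau$ be the hardcore model on $G[Q]$ in which $v$ has fugacity $0$ if it has an occupied neighbor in $\tau$, and fugacity $\lambda_v^W$ otherwise. A law is {\bf Gibbs in $Q$} if its conditional law on $Q$, given all other spins, is $\mu_Q^\tau$ with $\tau=\sigma_{\partial Q}$. We write $\mu_Q^\tp$ for $\mu_Q^\tau$ when $\tau$ occupies exactly $\partial Q\cap X$.

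\subsection{Monotonicity}

Write $\sigma\preceq\sigma'$ if $\sigma_v\le\sigma'_v$ on $X$ and $\sigma_v\ge\sigma'_v$ on $Y$. Each $\xi_v$ is decreasing in this order. A bipartite hardcore model satisfies the FKG lattice condition for $\preceq$, which has the following standard consequences.

\begin{fact}[\cite{FKG71}]\label{fact:fkg}
In a bipartite hardcore model with nonnegative fugacities, $s_us_v\Cov(\sigma_u,\sigma_v)\ge0$ for all $u,v$. Conditioning on a decreasing event lowers the law stochastically. Raising fugacities in $X$ and lowering them in $Y$ raises the law stochastically. In particular, $\mu_Q^\tp$ dominates $\mu_Q$ and every $\mu_Q^\tau$.
\end{fact}

If one law is dominated by another, they have a coupling with $\sigma\preceq\sigma'$. In any such coupling, $\Pr[\sigma_v\ne\sigma'_v]=\E\,\xi_v(\sigma)-\E\,\xi_v(\sigma')$.

\subsection{Entropy and the Bethe functional}\label{sec:bethedef}

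We write $\Ent$ for Shannon entropy and $\KL$ for relative entropy. We use the chain rule and the variational inequality
\begin{equation}\label{eq:variational}
\E_\nu[F]\le\KL(\nu\,\|\,\nu_0)+\log\E_{\nu_0}[e^F].
\end{equation}
The Bethe functional of a hardcore model with fugacities $(\lambda_v)$ is $\cB(m)=\Ent_B(m)+\sum_vm_v\log\lambda_v$, where
\[
\Ent_B(m)=\sum_{\text{edges }uv}\Ent(m_u,m_v,1-m_u-m_v)-\sum_v(\deg v-1)\,\Ent(m_v,1-m_v).
\]
Here $m_v\in[0,1]$, and $m_u+m_v\le1$ on every edge.

\begin{theorem}[Ruozzi \cite{Ruo12}]\label{thm:ruozzi}
Every hardcore model on a bipartite graph satisfies $\log Z\ge\max\cB$.
\end{theorem}

Ruozzi proves this for all binary models with nonnegative log-supermodular factors. The hardcore model takes that form once the spins in $Y$ are flipped.

\subsection{The two tree solutions}

For $m,m'\ge0$ with $m+m'\le1$, define
\[
\Phi(m,m')=\Ent(m,m',1-m-m')-\frac d\Delta\big(\Ent(m,1-m)+\Ent(m',1-m')\big)+\frac{(m+m')\log\lambda}\Delta.
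\]
The function $\Delta\Phi$ is the usual first-moment exponent for random regular bipartite graphs.

\begin{fact}[\cite{Kel85,DFJ02,MWW09}]\label{fact:tree}
For $\lambda>\lambda_c(\Delta)$, the positive solutions of \eqref{eq:fixed} are $(x,y)$, $(y,x)$ and one solution with equal coordinates. The function $\Phi$ attains its maximum exactly at $(p_X,p_Y)$ and $(p_Y,p_X)$.
\end{fact}

The following inequalities are proved in Appendix~\ref{app:numerics}. The first expresses the well-known stability of the solution $(x,y)$.

\begin{lemma}\label{lem:numerics}
Let $\kappa=\sqrt{q_Xq_Y}$, $\varsigma=\frac{\log(1+\lambda)-\log(1+y)}{d\log(1+x)}$ and $\theta=\sqrt{q_X\varsigma}$. Then $\kappa<1/d$ and $\theta<1/\sqrt d$.
\end{lemma}

Suppose that $G[T]$ is a tree. In $\mu_T$ a vertex $v$ of degree one has fugacity $x_v$. Summing out its spin gives exactly $\mu_{T\setminus\{v\}}$. Repeating this proves the following.

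\begin{fact}\label{fact:markov}
If $G[T]$ is a tree, the marginal of $\mu_T$ on a subtree $T'$ is $\mu_{T'}$. Moreover, $\mu_T$ is a tree-indexed Markov chain with marginals $p_v$, in which a vertex $v$ with an empty parent is occupied with probability $q_v$.
\end{fact}

Since $\lambda$ is rational, $x$ and $y$ are fixed algebraic numbers. All the weights above can therefore be compared exactly, and approximated to any number of bits, in polynomial time.

\section{Properties of Locally Tree-like Expanders}\label{sec:props}

\subsection{Accuracy of the Bethe approximation}

Theorem~\ref{thm:bethe} comes from an entropy inequality whose error term is a single variance.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a hardcore model with fugacities in $[1/A,A]$ on a bipartite graph of maximum degree at most $\Delta$ and girth greater than $g$. Let $m$ be its vector of marginals, and let $M=\sum_vs_v\sigma_v$. Then
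\[
\Ent(\nu)\le\Ent_B(m)+\frac{C(\Delta,A)}g\Var_\nu(M).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bethe}]
By Theorem~\ref{thm:ruozzi}, only the upper bound needs proof. Deleting $k$ vertices lowers $\log Z$ by at most $k\log(1+A)$. It does not raise $\max\cB$, because it amounts to setting $m_v=0$ at those vertices. So we may assume $k=0$.

Let $\nu_t$ be the model with fugacities $\lambda_ve^{ts_v}$, and let $Z_t$ and $\cB_t$ be its partition function and Bethe functional. The derivative of $\E_{\nu_t}M$ is $\Var_{\nu_t}(M)$, and $M$ ranges over an interval of length $N$. Hence some $t\in[0,g^{-1/2}]$ has $\Var_{\nu_t}(M)\le N\sqrt g$. With $m$ the marginals of $\nu_t$, Lemma~\ref{lem:entropy} gives
\[
\log Z_t=\Ent(\nu_t)+\sum_vm_v\log(\lambda_ve^{ts_v})\le\cB_t(m)+C(\Delta,eA)\frac N{\sqrt g}.
\]
Passing from $t$ to $0$ changes both $\log Z_t$ and $\cB_t(m)$ by at most $tN\le N/\sqrt g$.
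\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
We reveal the spins in any fixed order. Each conditional law is a hardcore model on an induced subgraph, with the other spins determined. Every undetermined spin has variance at least some $b=b(\Delta,A)>0$. For such a conditional law, consider the quantity
\[
\Ent-\Ent_B-\frac{\Delta}{4b^2g}\Var(M),
\]
where $\Ent_B$ is evaluated at the conditional marginals on the original graph. This quantity is zero once all spins are revealed. It suffices to show that revealing an undetermined spin $\sigma_w$ does not decrease it in expectation.

Let $\iota_v$ be the mutual information between $\sigma_v$ and $\sigma_w$ in the current law, so that $\iota_v\le\iota_w=\Ent(\sigma_w)$. In expectation, $\Ent$ drops by $\iota_w$ and the entropy of a vertex $v$ drops by $\iota_v$. The entropy of an edge $uv$ drops by at least $\max(\iota_u,\iota_v)=\iota_u+\iota_v-\min(\iota_u,\iota_v)$. The expected drop of $\Ent-\Ent_B$ is therefore at most
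\begin{equation}\label{eq:layer}
\iota_w+\sum_{\text{edges }uv}\min(\iota_u,\iota_v)-\sum_v\iota_v=\int_0^{\iota_w}\big(1+e(S_t)-|S_t|\big)\,dt,
\end{equation}
where $S_t=\{v:\iota_v>t\}$ and $e(S_t)$ counts the edges inside $S_t$. If $|S_t|\le g$, then $S_t$ induces a nonempty forest and the integrand is at most $0$. In all cases the integrand is at most $\Delta|S_t|/2$.

Put $\Xi=\sum_v|\Cov(\sigma_v,\sigma_w)|$. Bounding relative entropy by $\chi^2$-divergence gives $\iota_v\le\Cov(\sigma_v,\sigma_w)^2/b^2$. Hence $|S_t|\le\Xi/(b\sqrt t)$, and \eqref{eq:layer} is at most
\[
\frac\Delta2\int_0^{(\Xi/(bg))^2}\frac{\Xi}{b\sqrt t}\,dt=\frac{\Delta\,\Xi^2}{b^2g}.
\]
On the other hand, $\Xi=|\Cov(M,\sigma_w)|$ by Fact~\ref{fact:fkg}. The expected drop of $\Var(M)$ is thus $\Cov(M,\sigma_w)^2/\Var(\sigma_w)\ge4\Xi^2$, which proves the claim.
\end{proof}

\subsection{Exponential moments of the cavity models}

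Let $\cB_W$ be the Bethe functional of $\mu_W$, and put $\cost_W(m)=\cB_W(p)-\cB_W(m)$. To $m$ we associate the vector $z\in\mathbb R^V$ with $z_v=s_v(m_v-p_v)$ on $W$ and $z_v=0$ elsewhere. The next lemma is the only place where expansion is used.

\begin{lemma}\label{lem:landscape}
For all $W$ and $m$ we have $\cost_W(m)\ge c\min\{\|z\|_2^2,\|z-a\one\|_2^2\}$. If $|W|\le n/2$, then $\cost_W(m)\ge c\|z\|_2^2$.
\end{lemma}

\begin{proof}
We first bound a single edge term. The Hessian of $\Ent(m,m',1-m-m')$ is minus the inverse covariance matrix of the two spins of the edge. At $(p_X,p_Y)$ their correlation coefficient is $-\kappa$. After rescaling the coordinates by the standard deviations, the Hessian of $\Phi$ at this point has eigenvalues $d/\Delta-1/(1\pm\kappa)$. Both are negative because $\kappa<1/d$. By Fact~\ref{fact:tree}, symmetry and compactness, every edge $uv$ of $G[W]$ satisfies
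\[
\max\Phi-\Phi(m_u,m_v)\ge c\,\ell_{uv},\qquad\text{where }\ \ell_{uv}=\min\{z_u^2+z_v^2,\ (z_u-a)^2+(z_v-a)^2\}.
\]

Regrouping terms, and using $p_v/(1-p_v)=\lambda(1+\bar x_v)^{-\Delta}$, we get
\[
\cB_W(m)=\sum_{uv\in E(G[W])}\Phi(m_u,m_v)+\sum_{v\in W}\frac{|N(v)\setminus W|}\Delta\Big(\Ent(m_v,1-m_v)+m_v\log\frac{p_v}{1-p_v}\Big).
\]
The last bracket falls short of its value at $p_v$ by the relative entropy of two Bernoulli laws, which is at least $2z_v^2$. Thus $\cost_W(m)\ge c\sum_{uv\in E}\ell_{uv}$, with the sum now over all edges of $G$.

Let $S=\{v:z_v>a/2\}\subseteq W$. Every edge has $\ell_{uv}\ge(z_u-a\one_S(u))^2+(z_v-a\one_S(v))^2$, and every edge leaving $S$ has $\ell_{uv}\ge a^2/4$. By expansion,
\[
\cost_W(m)\ge c\big(\|z-a\one_S\|_2^2+\min\{|S|,n-|S|\}\big).
\]
The right side is at least $c\|z\|_2^2$ if $|S|\le n/2$, and at least $c\|z-a\one\|_2^2$ otherwise.
\end{proof}

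For $\varphi\in[-1,1]^W$, let $L_W(\varphi)=\log\E_{\mu_W}e^{\langle\varphi,\xi\rangle}$. By Lemma~\ref{lem:landscape}, $\max\cB_W=\cB_W(p)$. Applying Theorem~\ref{thm:bethe} to $\mu_W$ and to its tilt by $\varphi$ gives
\begin{equation}\label{eq:mgf}
\Big|L_W(\varphi)-\max_m\big(\langle\varphi,z\rangle-\cost_W(m)\big)\Big|\le\err(W),\qquad\err(W)=C\Big(\frac{|W|}{\sqrt g}+k\Big).
\end{equation}
For sufficiently tree-like $G$, the ratio $\err(W)/n$ is below any prescribed positive constant.

\begin{corollary}\label{cor:subgauss}
Let $\varphi\in[-1,1]^W$. If $|W|\le n/2$ or $\sum_v\varphi_v=0$, then $L_W(\varphi)\le C\|\varphi\|_2^2+\err(W)$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:mgf} and Lemma~\ref{lem:landscape} with $\langle\varphi,z\rangle-c\|z\|_2^2\le\|\varphi\|_2^2/(4c)$. In the second case use also $\langle\varphi,z\rangle=\langle\varphi,z-a\one\rangle$.
\end{proof}

\subsection{Separation of the phases}

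\begin{lemma}\label{lem:mass}
For every $\eps\in(0,1)$, sufficiently tree-like $G$ satisfy $\mu_W(\Omega_W)\ge e^{-\eps n}$ for all $W$.
\end{lemma}

\begin{proof}
Let $s=\eps/2$. Taking $m=p$ in \eqref{eq:mgf} gives
\[
e^{-\err(W)}\le\E_{\mu_W}e^{-sM_W}\le e^{-san/2}+e^{sn}\mu_W(\Omega_W).
\]
The claim follows once $\err(W)\le san/4$ and $n$ is large.
\end{proof}

A linear tilt cannot single out values of $M_W$ between the two phases. We get around this by conditioning on a noisy observation of the sample.

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Write $M=M_W$. Let $t\in(0,1/4)$ be small in terms of $\delta$, and put $s=t^2\delta^2/128$. Suppose that $\mu_W(M=M_0)\ge e^{-2sn}$ for some $M_0$. We show that $M_0\notin[\delta n,(a-\delta)n]$.

Given $\sigma\sim\mu_W$, draw independent signs $\omega_v\in\{\pm1\}$ with means $t\xi_v$, for $v\in W$. Let $\hat M=\sum_v\omega_v/t$. By Hoeffding's inequality, $\Pr[|\hat M-M|>\delta n/4\mid\sigma]\le2e^{-4sn}$. So the event $|\hat M-M_0|\le\delta n/4$ has probability at least $e^{-2sn}/2$, while its intersection with the event $|M-M_0|>\delta n/2$ has probability at most $2e^{-4sn}$. Consequently some outcome $\omega$ satisfies
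\[
\Pr\big[|M-M_0|>\delta n/2\bigm|\omega\big]\le4e^{-2sn}\le e^{-sn}.
\]
The law of $\sigma$ given $\omega$ is proportional to $\mu_W(\sigma)\prod_v(1+t\omega_v\xi_v)$. It is therefore the tilt of $\mu_W$ by $e^{\langle\varphi,\xi\rangle}$ for some $\varphi$ with $\|\varphi\|_\infty\le2t$. Since $|M-M_0|\le n$ always,
\[
L_W(\varphi\pm s\one)-L_W(\varphi)\le\pm sM_0+s\delta n/2+\log2.
\]

Let $m$ attain the maximum in \eqref{eq:mgf} for $\varphi$. The left side above is at least $\pm s\sum_vz_v-2\err(W)$. For sufficiently tree-like $G$ it follows that $|\sum_vz_v-M_0|\le3\delta n/4$. Comparing $m$ with $p$ gives $\cost_W(m)\le\langle\varphi,z\rangle\le2tn$. By Lemma~\ref{lem:landscape} and Cauchy--Schwarz, $\sum_vz_v$ is within $C\sqrt t\,n<\delta n/4$ of $0$ or of $an$. This proves the claim about $M_0$.

As $M$ takes at most $n+1$ values, the event in the theorem has probability at most $(n+1)e^{-2sn}\le e^{-sn}$. Lemma~\ref{lem:mass} gives the result with $c_\delta=s/2$.
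\end{proof}

Conditioning on $\Omega_W$ destroys the Gibbs property, but only slightly. For $Q\subseteq W$ with $|Q|\le an/4$, let
\[
\pi_W^Q=\mu_W\Big(\,\cdot\Bigm|\sum_{v\in W\setminus Q}\xi_v<an/2\Big).
\]

\begin{corollary}\label{cor:local}
For sufficiently tree-like $G$, the law $\pi_W^Q$ is Gibbs in $Q$. Every event $\mathcal E$ with $\pi_W(\mathcal E)>e^{-c_*n}$ satisfies
\[
\dtv\big(\pi_W(\cdot\mid\mathcal E),\pi_W^Q(\cdot\mid\mathcal E)\big)\le e^{-c_*n}/\pi_W(\mathcal E).
\]
\end{corollary}

\begin{proof}
The event defining $\pi_W^Q$ does not involve $Q$. It differs from $\Omega_W$ only where $|M_W-an/2|\le an/4$. Now use Theorem~\ref{thm:phases} and the general bound $\dtv(\nu(\cdot\mid A),\nu(\cdot\mid A'))\le\nu(A\triangle A')/\nu(A)$.
\end{proof}

\section{A Peierls Estimate within a Phase}\label{sec:peierls}

Fix $W\subseteq V$. All bounds in this section are uniform in $W$.

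Let $v\in W$ be such that $G[B_j(v)]$ is a tree. We write $T_j(v)$ for the component of $v$ in $G[W\cap B_j(v)]$, rooted at $v$. Its {\it interior} consists of the vertices of depth less than $j$. Given a neighbor $u$ of $v$ in $G$, we obtain a {\bf branch} of height $j$ by removing from $T_j(v)$ the subtree of $u$, if it is present. In a branch, a vertex of depth $i$ has {\it height} $j-i$, and only the vertices of height $0$ are called {\it leaves}. A vertex of positive height has $d$ children in $G$. Those outside $W$ are called {\it absent}.

Let $f(t)=\log(1+\lambda e^{-t})$ and $F_w^*=\log(1+x_w)$. A configuration on the leaves determines messages as follows. An occupied leaf has $F_w=\infty$, an empty leaf has $F_w=0$, and an absent child has $F_w=F_w^*$. At every other vertex,
\[
F_w=f\Big(\sum_{w'\text{ child of }w}F_{w'}\Big)\in[0,\log(1+\lambda)].
\]
This is the usual tree recursion, in which $e^{F_w}-1$ is the occupation ratio of $w$ in its subtree.

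Put $D_w=s_w(F_w-F_w^*)$ and $\hat D_w=D_w/\sqrt{q_w}$. The recursion becomes $D_w=\psi_w(\sum_{w'}D_{w'})$, where $\psi_w$ is one of
\[
\psi_X(t)=F_X^*-f(dF_Y^*+t),\qquad\psi_Y(t)=f(dF_X^*-t)-F_Y^*,
\]
according to the side of $w$. Both functions are increasing, vanish at $0$, and have slope at most $\lambda/(1+\lambda)$ on the range of possible arguments. Also $\psi_w'(0)=q_w$, the function $\psi_X$ is concave, and $\psi_Y$ is convex. The largest possible argument of $\psi_Y$ is $dF_X^*$, and the chord of $\psi_Y$ over $[0,dF_X^*]$ has slope $\varsigma$.

By Lemma~\ref{lem:numerics} we can fix $\alpha>0$ such that
\[
\kappa_1=(1+\alpha)\kappa<1/d,\qquad\theta_1=(1+\alpha)\theta<1/\sqrt d.
\]
Then fix $\eta>0$ so small that $e^{4\Delta\eta}\le1+\alpha$ and that, for all $|t|\le d\eta$,
\begin{equation}\label{eq:slopes}
\psi_w'(t)\le(1+\alpha)q_w,\qquad\frac{\psi_Y(dF_X^*)-\psi_Y(t)}{dF_X^*-t}\le(1+\alpha)\varsigma.
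\end{equation}
The first bound shows that
\begin{equation}\label{eq:box}
\text{if }|\hat D_{w'}|\le t\le\eta\text{ for all children }w'\text{ of }w,\text{ then }|\hat D_w|\le d\kappa_1t.
\end{equation}

\begin{definition}[Bad branches]
A branch with root $v$ is {\bf bad} in $\sigma$ if $\hat D_v(\sigma)>\eta$. A {\bf $j$-family} is a set $\cU$ of pairwise disjoint branches of height $j$ whose roots lie outside $K$. We write $\Bad(\cU)$ for the event that all its branches are bad.
\end{definition}

Each $D_w$ is a decreasing function of $\sigma$, so $\Bad(\cU)$ is a decreasing event. The goal of this section is the following bound.

\begin{proposition}[Peierls estimate]\label{prop:peierls}
For every sufficiently large $j$ there is $\delta_1>0$ such that, for sufficiently tree-like $G$, every $W$ and every $j$-family $\cU$ with $|\cU|\le\delta_1n$,
\[
\pi_W(\Bad(\cU))\le\exp\big(-j^6(|\cU|-k)\big).
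\]
\end{proposition}

Its proof uses three lemmas about trees, which we prove afterwards.

\begin{lemma}[One-sided bound]\label{lem:onesided}
For every configuration on the leaves, a vertex $w$ of height $i\ge1$ has $\hat D_w\ge-C(d\kappa_1)^i$. Any law that is Gibbs in the interior of $T_i(v)$ has $\E\,\xi_v\ge-C(d\kappa_1)^i$.
\end{lemma}

\begin{lemma}[Contraction]\label{lem:contraction}
Let $j$ be large and $\rho=j^2$. Let $\sigma\preceq\sigma'$ be configurations on the vertices of depth $\rho$ in $T_\rho(v)$ that differ in $N$ places. Consider the branches of height $j$ that are rooted at depth $\rho-j$ and point away from $v$, and suppose that none is bad in $\sigma$. Then the conditional probabilities that $v$ is occupied, given $\sigma$ and given $\sigma'$, differ by at most $N/(2\Delta d^{\rho-1})$.
\end{lemma}

\begin{lemma}[Cost of a bad branch]\label{lem:cost}
There is $\beta>1$ such that, for large $j$, every branch $T$ of height $j$ has an increasing event $\cG_T$ on its leaves with $\mu_T(\cG_T)\ge3/4$ and the following property. If $\sigma\preceq\sigma'$, $\sigma'\in\cG_T$ and $T$ is bad in $\sigma$, then $\sigma$ and $\sigma'$ differ on at least $\beta^jd^{j/2}$ leaves.
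\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:peierls}]
In this proof the constants $C$ do not depend on $j$. Set
\[
\rho=j^2,\qquad R=j^5,\qquad\Lambda=j^6,\qquad R'=j^8,\qquad\delta=d^{-j/2}.
\]
Choose $\delta_1$ so that $2\delta_1\Delta^{R'+1}\le a/4$ and $\Lambda\delta_1\le\min\{c_*,c_\delta\}/2$. We may assume that $k\le\delta_1n$ and $\sqrt g\ge\Delta^{R'+1}$.

Among all $j$-families of size at most $\delta_1n$, let $\cU$ maximize
\begin{equation}\label{eq:objective}
\log\pi_W(\Bad(\cU))+\Lambda|\cU|,
\end{equation}
and let $u=|\cU|$. If $u\le k$, the maximum is at most $\Lambda k$, which is the proposition. So suppose that $u>k$. Comparison with the empty family gives $\pi_W(\Bad(\cU))\ge e^{-\Lambda u}$.

Let $S_0$ consist of $K$ and the roots of $\cU$, so that $|S_0|\le2u$. Put $Q=W\cap B_R(S_0)$ and $Q'=W\cap B_{R'}(S_0)$. Then $|Q'|\le an/4$ and $\err(Q')\le Cu$. Define
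\[
\nu=\pi_W(\cdot\mid\Bad(\cU)),\qquad\nu'=\pi_W^{Q'}(\cdot\mid\Bad(\cU)).
\]
By Corollary~\ref{cor:local}, $\dtv(\nu,\nu')\le e^{-c_*n/2}$. On $Q'$, the law $\nu'$ is a mixture of the laws $\mu_{Q'}^\tau(\cdot\mid\Bad(\cU))$. By Fact~\ref{fact:fkg}, its marginal on any $A\subseteq Q'$ is therefore dominated by $\mu_A^\tp$. Finally, let $\varphi$ equal $d^{-j/2}$ on the leaves of the branches in $\cU$ and $0$ elsewhere. Then $\|\varphi\|_2^2\le u$.

\medskip\noindent\emph{Step 1: the conditioning shifts a linear statistic.}
Let $T\in\cU$ have root $v$, and let $A=T_R(v)$. Couple $\sigma\sim\nu'$ with $\sigma'\sim\mu_A^\tp$ so that $\sigma\preceq\sigma'$ on $A$. The law $\mu_A^\tp$ dominates $\mu_A$, whose marginal on $T$ is $\mu_T$. So $\sigma'\in\cG_T$ with probability at least $3/4$, while $T$ is always bad in $\sigma$. Apply Lemma~\ref{lem:cost} to the pair, and Lemma~\ref{lem:onesided} to $\sigma'$ on the tree $T_{R-j}(w)$ around each leaf $w$. For large $j$ this gives
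\[
\sum_{w\text{ leaf of }T}\E_{\nu'}\xi_w\ge\tfrac34\beta^jd^{j/2}-Cd^j(d\kappa_1)^{R-j}\ge\tfrac12\beta^jd^{j/2}.
\]
Summing over $\cU$,
\begin{equation}\label{eq:shift}
\E_{\nu'}\langle\varphi,\xi\rangle\ge\beta^ju/2.
\end{equation}
We will show that the left side is at most $(\Lambda+C)u$, which is a contradiction for large $j$.

\medskip\noindent\emph{Step 2: the case $u=\lfloor\delta_1n\rfloor$.}
For sufficiently tree-like $G$ we then have $\err(W)\le u$, and Lemma~\ref{lem:mass} gives $\KL(\nu\,\|\,\mu_W)\le(\Lambda+1)u$. Theorem~\ref{thm:phases} gives $\E_\nu M_W\le\delta n+ne^{-c_\delta n/2}\le2\delta n$. Let $\bar\varphi$ be $0$ if $|W|\le n/2$, and the average of $\varphi$ over $W$ otherwise. Then $0\le\bar\varphi\le2d^{j/2}u/n$. By \eqref{eq:variational} and Corollary~\ref{cor:subgauss},
\[
\E_\nu\langle\varphi,\xi\rangle\le\KL(\nu\,\|\,\mu_W)+L_W(\varphi-\bar\varphi\one)+\bar\varphi\,\E_\nu M_W\le(\Lambda+C)u.
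\]
Replacing $\nu$ by $\nu'$ changes the left side by at most $1$, so this contradicts \eqref{eq:shift}. From now on $u<\lfloor\delta_1n\rfloor$.

\medskip\noindent\emph{Step 3: the conditioning is barely felt on $\partial Q$.}
Let $T$ be a branch of height $j$ that is rooted outside $K$ and disjoint from the branches of $\cU$. Adding $T$ to $\cU$ cannot increase \eqref{eq:objective}. Hence $T$ is bad with probability at most $e^{-\Lambda}$ under $\nu$, and at most $2e^{-\Lambda}$ under $\nu'$.

Couple $\sigma\sim\nu'$ with $\sigma'\sim\mu_{Q'}^\tp$ so that $\sigma\preceq\sigma'$ on $Q'$, and let $\gamma_v=\Pr[\sigma_v\ne\sigma'_v]$. Let $P$ be the matrix indexed by $Q'$ with entry $1/(\Delta d^{\rho-1})$ for each pair at distance $\rho$, and $0$ otherwise. It is symmetric, with row sums at most $1$. Let
\[
Q_{\rm in}=Q'\cap B_{2\rho}(S_0),\qquad Q_{\rm out}=Q'\setminus B_{R'-\rho}(S_0).
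\]
If $v\in Q'$ lies in neither set, then $T_\rho(v)$ is contained in $Q'$ and avoids both $K$ and the branches of $\cU$. Both laws are therefore Gibbs in its interior. Since the coupling is ordered, $\gamma_v$ is the difference between their marginals at $v$. Lemma~\ref{lem:contraction} and a union bound over at most $\Delta^\rho$ branches give $\gamma_v\le\frac12(P\gamma)_v+2\Delta^\rho e^{-\Lambda}$. At the remaining vertices we use $\gamma_v\le1$. Iterating, we obtain the entrywise bound
\[
\gamma\le\sum_{t\ge0}2^{-t}P^t\big(\one_{Q_{\rm in}}+\one_{Q_{\rm out}}+2\Delta^\rho e^{-\Lambda}\one\big).
\]

We sum this over $\partial Q$, which consists of at most $\Delta^{R+1}|S_0|$ vertices at distance $R+1$ from $S_0$. The set $Q_{\rm in}$ contributes only for $t\ge j^3-2$, and we bound its contribution using column sums. The set $Q_{\rm out}$ contributes only for $t\ge j^6-j^3-1$, and for it and the last term we use row sums. For large $j$ we get
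\begin{equation}\label{eq:boundary}
\sum_{v\in\partial Q}\gamma_v\le|S_0|\Big(\Delta^{2j^2+1}2^{3-j^3}+\Delta^{j^5+1}\big(2^{2+j^3-j^6}+4\Delta^{j^2}e^{-j^6}\big)\Big)\le u.
\end{equation}

\medskip\noindent\emph{Step 4: comparison with the cavity model on $Q'$.}
For $\tau\in\{0,1\}^{\partial Q}$, let $\Gamma(\tau)=\log\E_{\mu_Q^\tau}e^{\langle\varphi,\xi\rangle}$. The law $\pi_W^{Q'}$ is Gibbs in $Q$. Apply \eqref{eq:variational} conditionally on the spins outside $Q$, and then use the chain rule:
\[
\E_{\nu'}\langle\varphi,\xi\rangle-\E_{\nu'}\Gamma\le\KL(\nu'\,\|\,\pi_W^{Q'})=-\log\pi_W^{Q'}(\Bad(\cU))\le\Lambda u+1.
\]
Up to a constant, $\Gamma$ is the difference of two log-partition functions with fugacities at most $e\lambda$. Changing one coordinate of $\tau$ blocks or unblocks at most $\Delta$ vertices, so it changes $\Gamma$ by at most $C$. By \eqref{eq:boundary} and Jensen's inequality,
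\[
\E_{\nu'}\Gamma\le\E_{\mu_{Q'}^\tp}\Gamma+Cu\le\log\E_{\mu_{Q'}^\tp}e^{\langle\varphi,\xi\rangle}+Cu\le L_{Q'}(\varphi)+Cu.
\]
The last step holds because $e^{\langle\varphi,\xi\rangle}$ is decreasing and $\mu_{Q'}^\tp$ dominates $\mu_{Q'}$. Since $|Q'|\le n/2$, Corollary~\ref{cor:subgauss} gives $L_{Q'}(\varphi)\le Cu$. Thus $\E_{\nu'}\langle\varphi,\xi\rangle\le(\Lambda+C)u$, contradicting \eqref{eq:shift}.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:onesided}]
Take a complete $d$-ary tree in which leaves are occupied if they lie in $X$ and empty if they lie in $Y$. The pair of occupation ratios at height $i$, for a root in $X$ and for a root in $Y$, is obtained by iterating \eqref{eq:fixed} from $(\infty,0)$. The first coordinate decreases and stays at least $x$. The second increases and stays at most $y$. By Fact~\ref{fact:tree} the limit is $(x,y)$. The corresponding values of $\hat D$ are thus nonpositive and tend to $0$, at rate $d\kappa_1$ by \eqref{eq:box}. Since the recursion is increasing and absent children have $D=0$, these values are lower bounds for every branch and every configuration.

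For the second claim we may assume $i\ge2$. Given the spins at depth $i$, the vertex $v$ is occupied with probability
\begin{equation}\label{eq:root}
\frac{\lambda e^{-t}}{1+\lambda e^{-t}},\qquad\text{where }t=\sum_{w\in N(v)}F_w.
\end{equation}
So the conditional mean of $\xi_v$ is an increasing $1$-Lipschitz function of $\sum_{w\in N(v)}D_w$ that vanishes at $0$. Now apply the first claim.
\end{proof}

By this lemma, a tall enough branch that is not bad has $|\hat D|\le\eta$ at its root. We will also use a crude bound. If $\sigma\preceq\sigma'$ and $w$ has positive height, then
\begin{equation}\label{eq:crude}
0\le D_w(\sigma)-D_w(\sigma')\le\log(1+\lambda)\cdot\#\{\text{leaves below }w\text{ where }\sigma\ne\sigma'\}.
\end{equation}
This is immediate at height $1$, and it propagates upward because all slopes are at most $1$.

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
By monotonicity, none of the branches is bad in $\sigma'$ either. By \eqref{eq:box}, both configurations have $|\hat D|\le\eta$ at all depths from $1$ to $\rho-j$. Use \eqref{eq:crude} at depth $\rho-j$, the first bound of \eqref{eq:slopes} at smaller depths, and \eqref{eq:root} at $v$. The sides alternate along each path, so the two probabilities differ by at most $C\kappa_1^{\rho-j}N$. This suffices because $(d\kappa_1)^{j^2}\kappa_1^{-j}\to0$.
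\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $\eps_i$ be the supremum of $\mu_T(T\text{ is bad})$ over all branches $T$ of height $i$. We first show that $\eps_i$ decays faster than any exponential.

Let $v$ be the root of $T$. By \eqref{eq:root}, with the removed neighbor treated as absent, the conditional mean of $\xi_v$ given the leaves is a strictly increasing continuous function of $D_v$ that vanishes at $0$. Its expectation is $0$ by Fact~\ref{fact:markov}. By Lemma~\ref{lem:onesided} it is bounded below by a quantity tending to $0$. Markov's inequality now gives $\eps_i\to0$.

Next, there is a constant $b$ such that, for large $i$, a bad branch of height $i+b$ has at least two bad sub-branches of height $i$. Indeed, suppose it has at most one, and reset the value of $D$ at the root of that sub-branch to $0$. Then $\hat D_v\le d\kappa_1\eta$ by \eqref{eq:box}. Restoring the true value adds at most $(\lambda/(1+\lambda))^b\log(1+\lambda)$ to $D_v$, which leaves $\hat D_v\le\eta$ if $b$ is large. By Fact~\ref{fact:markov}, two such sub-branches are independent given the spins of their roots, and each value of a root spin has probability at least $c$. Therefore $\eps_{i+b}\le Cd^{2b}\eps_i^2$. As $\eps_i\to0$, the decay is doubly exponential.

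Choose $t\in(0,1)$ with $\theta_1^{1-t}<1/\sqrt d$, and put $i=\lceil tj\rceil$. Let $\cG_T$ be the event that no sub-branch rooted at height $i$ is bad. It is increasing, and its probability is at least $1-d^j\eps_i\ge3/4$ for large $j$.

Take $\sigma\preceq\sigma'$ as in the statement, differing on $N$ leaves. By \eqref{eq:box}, $|\hat D_w(\sigma')|\le\eta$ at all heights from $i$ upward, and $\hat D_v(\sigma')\le d\kappa_1\eta$. Since $T$ is bad in $\sigma$, we have $D_v(\sigma)-D_v(\sigma')\ge c$.

Consider a vertex $w$ of height greater than $i$. The argument of $\psi_w$ lies in $[-d\eta,d\eta]$ under $\sigma'$, and is at least as large under $\sigma$. If $w\in X$, concavity and \eqref{eq:slopes} bound the slope between the two arguments by $(1+\alpha)q_X$. If $w\in Y$, convexity and \eqref{eq:slopes} bound it by $(1+\alpha)\varsigma$. Together with \eqref{eq:crude} at height $i$, this gives $c\le C\theta_1^{j-i}N$. The claim follows for any $\beta$ with $1<\beta<\theta_1^{t-1}/\sqrt d$.
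\end{proof}

\section{Counting and Sampling within a Phase}\label{sec:algo}

Fix $j$ so large that Proposition~\ref{prop:peierls} applies, that $\hat D\ge-\eta$ at height $j$, and that $\Lambda=j^6$ satisfies $\lambda e^{-\Lambda}\le\eta$. Let $r=2j+2$. Since $d\kappa_1<1$, we can fix an integer $\ell$ such that
\begin{equation}\label{eq:ell}
2eN_1(d\kappa_1)^{2\ell}\le e^{-1},\qquad\text{where }N_1=2\ell\Delta^{r+2}.
\end{equation}
These numbers depend only on $\Delta,\lambda,h$, and from now on constants may depend on them.

A {\bf segment} is a path on $2\ell$ vertices in $G[W]$. A set of segments is {\bf separated} if they are at distance more than $r$ from each other and from $K$. A {\bf half} of such a set is a vertex set $J$ formed by choosing either $P\cap X$ or $P\cap Y$ from each segment $P$. We write $\bar J$ for the complementary half, and put
\[
\mathsf b(J)=3e^{\Lambda k}\prod_{v\in J}(1+\alpha)q_v.
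\]
For $m$ segments we have $\mathsf b(J)\mathsf b(\bar J)=9e^{2\Lambda k}\kappa_1^{2\ell m}$.

\begin{lemma}\label{lem:segments}
There is $\delta_2>0$ such that, for sufficiently tree-like $G$ and every $W$, every half $J$ of a separated set of $m$ segments with $1\le m\le\delta_2n$ satisfies $\pi_W(J\subseteq\sigma)\le\mathsf b(J)$.
\end{lemma}

We next define the relaxation in which these bounds serve as constraints. Given $S\subseteq W$ and $m\ge1$, let
\[
t=|S|+\Delta^{r+2\ell+2}(|S|+k+2\ell m)+1.
\]
Let $\cS_i$ be the collection of sets $A$ with $S\subseteq A\subseteq W$ and $|A|\le i$ such that every component of $G[A]$ meets $S$. Such a set is determined by at most $\Delta i$ binary choices in a search from $S$. So $|\cS_i|\le2^{\Delta i}$, and $\cS_i$ can be listed in time $e^{O(i)}\mathrm{poly}(n)$.

A {\bf witness} is a separated set $\cF$ of $m$ segments with two further properties. First, it can be ordered so that each segment has an endpoint within distance $r+1$ of $S\cup K$ or of an earlier segment. Second, all its vertices lie in some member of $\cS_t$. We fix one such member $A_\cF$.

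\begin{definition}[Tame pseudo-distribution]
A pseudo-distribution $\nu$ assigns to each $A\in\cS_{2t}$ a law $\nu_A$ on the independent sets of $G[A]$, such that $\nu_A$ is the marginal of $\nu_{A'}$ whenever $A\subseteq A'$. It is {\bf tame} if $\nu_{A_\cF}(J\subseteq\sigma)\le2\mathsf b(J)$ for every half $J$ of every witness $\cF$.
\end{definition}

By Lemma~\ref{lem:segments}, the marginals of $\pi_W$ form a tame pseudo-distribution when $m\le\delta_2n$.

The {\bf exploration} of a pair of configurations starts by revealing both on $S$. It then repeatedly reveals both at the first unrevealed vertex of $W$ that is adjacent to a revealed disagreement. It {\it succeeds} when there is no such vertex. It {\it overflows} if $t$ vertices have been revealed without success. The revealed set $A$ always belongs to $\cS_t$. We can therefore run the exploration on two pseudo-distributions $\nu,\nu'$, drawing each new pair of spins independently from the two conditional laws. A reachable state $(A,\tau,\tau')$ is then visited with probability $\nu_A(\tau)\nu'_A(\tau')$.

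\begin{lemma}\label{lem:overflow}
There are $e^{O(t)}$ witnesses, and they can be listed in time $e^{O(t)}\mathrm{poly}(n)$. The exploration of two tame pseudo-distributions overflows with probability at most $36\exp(|S|+(2\Lambda+1)k-m)$.
\end{lemma}

We derive the two algorithmic theorems from these lemmas, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
Take $m=O(|S|+k+\log(2/\zeta))$ so that the bound in Lemma~\ref{lem:overflow} is at most $\zeta/2$. Then $t=O(m)$, and $t\ge m\ge\log(1/\zeta)$. Let $\delta_3>0$ be a small constant. If $t>\delta_3n$, we compute the marginal by enumeration. So assume that $t\le\delta_3n$.

The exploration has at most $N_2=2^{\Delta t}4^t$ terminal states. Put $\zeta'=\zeta/(4N_2)$. Call two independent sets $\tau,\tau'$ of $G[A]$, where $A\in\cS_t$, {\it exchangeable} if they agree at every vertex with a neighbor in $W\setminus A$. For each such pair, compute a rational number $\varrho(\tau,\tau')$ within $\zeta'/2$ of $\wt_W(\tau)/\wt_W(\tau')$. We solve the linear program that asks for a pseudo-distribution $\nu$ satisfying the following constraints.
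\begin{enumerate}
\item For each half $J$ of each witness $\cF$, the probability $\nu_{A_\cF}(J\subseteq\sigma)$ is at most a fixed rational number in $[\mathsf b(J),2\mathsf b(J)]$.
\item For each exchangeable pair, $|\nu_A(\tau)-\varrho(\tau,\tau')\nu_A(\tau')|\le\zeta'$.
\end{enumerate}
The program has size $e^{O(t)}$, so it can be built and solved within the stated time. We output $\nu_S$.

The marginals of $\pi=\pi_W$ are feasible. They meet the first constraints by Lemma~\ref{lem:segments}. For the second, $\pi_W^A$ is Gibbs in $A$, so it gives exchangeable configurations probabilities exactly proportional to their weights. By Corollary~\ref{cor:local}, the left side of the constraint for $\pi$ is at most $\zeta'/2+e^{O(t)-c_*n}$. This is at most $\zeta'$ when $\delta_3$ is small.

Now let $\nu$ be any feasible solution. For every exchangeable pair, the second constraints for $\pi$ and $\nu$ give
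\begin{equation}\label{eq:swap}
|\pi_A(\tau)\nu_A(\tau')-\pi_A(\tau')\nu_A(\tau)|\le2\zeta'.
\end{equation}
Run the exploration on $\pi$ and $\nu$. For any event $\mathcal E$ depending on the spins in $S$,
\[
\pi_S(\mathcal E)-\nu_S(\mathcal E)=\sum_{(A,\tau,\tau')\text{ terminal}}\pi_A(\tau)\nu_A(\tau')\big(\one[\tau\in\mathcal E]-\one[\tau'\in\mathcal E]\big),
\]
where the subscripts on $\pi$ here and in \eqref{eq:swap} denote marginals. The overflow states contribute at most $\zeta/2$ in absolute value. In a successful state, $\tau$ and $\tau'$ are exchangeable, and $(A,\tau',\tau)$ is also a successful state. By \eqref{eq:swap}, the successful states contribute at most $2\zeta'N_2=\zeta/2$ in absolute value. So the output has total variation error at most $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $\zeta=\eps/n$. We may assume that $k+\log(2/\zeta)$ is at most a small constant times $n$, since otherwise enumeration is fast enough. In particular, $e^{-c_*n}\le\zeta$. It suffices to convert a sample from $\pi_W$ into a sample from $\pi_{W'}$, where $W'=W\cup\{v\}$, with error $O(\zeta)$. Doing so $n$ times from $W=\varnothing$ gives error $O(\eps)$, and we then rescale $\eps$.

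Let $S=N(v)\cap W$, and let $\tilde\pi$ be proportional to $\pi_W\chi$, with $\chi$ as in \eqref{eq:chi}. Then $\tilde\pi\le C\pi_W$. Suppose we draw from $\tilde\pi$ and, if $S$ is unoccupied, occupy $v$ with probability $\lambda_v^{W'}/(1+\lambda_v^{W'})$. The result has law $\mu_{W'}(\cdot\mid\sigma_W\in\Omega_W)$, which is within $e^{-c_*n}$ of $\pi_{W'}$ by Corollary~\ref{cor:local}. It remains to convert $\sigma\sim\pi_W$ into a sample from $\tilde\pi$.

Let $\sigma'\sim\tilde\pi$ be independent of $\sigma$, and explore the pair with $m=O(k+\log(2/\zeta))$. On success, exchange the two configurations on the revealed set $A$. In either case, output the first configuration. Since $\tilde\pi\le C\pi_W$, Lemma~\ref{lem:overflow} allows us to make the overflow probability $O(\zeta)$.

After a success, no disagreement in $A$ has a neighbor in $W\setminus A$, so the exchange produces two independent sets. It preserves the product of their weights, swaps their restrictions to $S$, and changes each value of $M_W$ by at most $t\le an/4$. Consider the pairs on which the exploration succeeds and which lie in $\Omega_W^2$ both before and after the exchange. By Theorem~\ref{thm:phases}, they have probability $1-O(\zeta)$. On these pairs the exchange is an involution that carries $\pi_W\otimes\tilde\pi$ to $\tilde\pi\otimes\pi_W$. The output is therefore within $O(\zeta)$ of $\tilde\pi$.

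This procedure reads at most $t$ spins of $\sigma'$, and we generate them only when they are requested. The marginal of $\tilde\pi$ on a set $A\supseteq S$ is that of $\pi_W$ reweighted by $\chi$. Theorem~\ref{thm:marginals}, applied to the set $A$, computes it to error $O(\zeta2^{-t})$ in time $(2^kn/\eps)^{O(1)}$. We draw $\sigma'_S$ and each later spin from the estimated conditional probabilities, leaving a vertex empty if these are undefined. For fixed $\sigma$, the requests form a decision tree with at most $2^{t+1}$ nodes. At each node, the true probability of reaching it times the error in the conditional law is $O(\zeta2^{-t})$. The additional error is thus $O(\zeta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:segments}]
For each segment $P$ and each neighbor of $P$ in $W\setminus P$, take the branch of height $j$ that is rooted at this neighbor and points away from $P$. If $g\ge2\ell+j+1$, then $P$ and its branches induce a tree. The trees of different segments are disjoint. Altogether the branches form a $j$-family $\cU$ of size at most $2\ell\Delta m$. Let $Q$ be the union of the trees without the leaves of the branches. For small $\delta_2$ we have $|Q|\le an/4$ and $|\cU|\le\delta_1n$.

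Under $\pi_W^Q$, condition on the spins outside $Q$. The segments become independent. The law on $P$ is obtained from $\mu_P$ by multiplying, for each branch with root $w$, the fugacity of the neighbor of $w$ on $P$ by $e^{F_w^*-F_w}$. Its density with respect to $\mu_P$ is therefore at most $\exp(\sum_w|D_w|)$. Here $|D_w|\le\eta$ if the branch is not bad, and $|D_w|\le\log(1+\lambda)$ always. By Fact~\ref{fact:markov} and $p_v\le q_v$, we have $\mu_P(J\cap P\subseteq\sigma)\le\prod_{v\in J\cap P}q_v$. Writing $N$ for the number of bad branches in $\cU$, we obtain
\[
\pi_W^Q(J\subseteq\sigma)\le e^{2\ell\Delta m\eta}\,\E_{\pi_W^Q}\big[(1+\lambda)^N\big]\prod_{v\in J}q_v.
\]
By Proposition~\ref{prop:peierls},
\[
\E_{\pi_W}\big[(1+\lambda)^N\big]=\sum_{\cU'\subseteq\cU}\lambda^{|\cU'|}\pi_W(\Bad(\cU'))\le e^{\Lambda k}(1+\lambda e^{-\Lambda})^{|\cU|}\le e^{\Lambda k+2\ell\Delta m\eta}.
\]
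Recall that $|J|=\ell m$ and $e^{4\Delta\eta}\le1+\alpha$. Using Corollary~\ref{cor:local} to pass between $\pi_W$ and $\pi_W^Q$, we conclude that
\[
\pi_W(J\subseteq\sigma)\le\mathsf b(J)/3+e^{O(m)-c_*n}.
\]
Since $\mathsf b(J)\ge e^{-O(m)}$, this is at most $\mathsf b(J)$ when $\delta_2$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overflow}]
We encode a witness by scanning a queue that initially lists $B_{r+1}(S\cup K)$. Whenever the current vertex is an endpoint of a segment $P$ not yet found, we record the position in the queue and the path $P$, and we append $B_{r+1}(P)$ to the queue. Every segment is eventually found. The queue has total length at most $N_1(|S|+k+m)$, and at most $d^{2\ell}$ segments start at a given vertex. The number of witnesses is therefore at most
\begin{equation}\label{eq:count}
\binom{N_1(|S|+k+m)}md^{2\ell m}\le e^{|S|+k}(eN_1d^{2\ell})^m.
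\end{equation}
They can be listed by decoding and testing all possible records.

Suppose the exploration overflows in the state $(A,\tau,\tau')$. Then $A$ contains at least $(t-|S|)/\Delta$ disagreements, each joined to $S$ by a path of disagreements. We build a witness greedily. After fewer than $m$ segments have been chosen, let $U$ be their union with $S\cup K$. By the choice of $t$, some disagreement lies outside $B_{r+2\ell}(U)$. Follow its path toward $S$, and stop at the first vertex at distance $r+1$ from $U$. The last $2\ell$ vertices visited form the next segment.

This produces a witness $\cF$ consisting of disagreements. Two independent sets that disagree along a whole path must alternate on it. Hence $J\subseteq\tau$ and $\bar J\subseteq\tau'$ for some half $J$ of $\cF$.

Now fix $\cF$ and $J$. At a state $(A,\tau,\tau')$, consider the conditional probability of the event $\{J\subseteq\sigma,\ \bar J\subseteq\sigma'\}$ under $\nu_{A\cup A_\cF}\otimes\nu'_{A\cup A_\cF}$, given the revealed spins. It is defined because $A\cup A_\cF\in\cS_{2t}$. By consistency it is a martingale along the exploration, and by tameness its mean is at most $4\mathsf b(J)\mathsf b(\bar J)$. So the probability of ending with $J\subseteq\tau$ and $\bar J\subseteq\tau'$ is at most $36e^{2\Lambda k}\kappa_1^{2\ell m}$. A union bound over the witnesses and their $2^m$ halves, using \eqref{eq:count} and \eqref{eq:ell}, bounds the overflow probability by
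\[
36e^{|S|+(2\Lambda+1)k}\big(2eN_1(d\kappa_1)^{2\ell}\big)^m\le36e^{|S|+(2\Lambda+1)k-m}.\qedhere
\]
\end{proof}

\appendix
\section{Two Inequalities for the Tree Solution}\label{app:numerics}

\begin{proof}[Proof of Lemma~\ref{lem:numerics}]
Let $b=d-1\ge1$ and $\gamma(t)=\log t-d\log(1+t)$. The function $\gamma$ is strictly increasing up to $1/b$ and strictly decreasing afterwards. By \eqref{eq:fixed} we have $\gamma(x)=\gamma(y)$, so $y<1/b<x$.

We first show that $xy\le1/b^2$. Writing $u=e^s+e^{-s}\ge2$, we compute
\[
\frac{\mathrm d}{\mathrm ds}\big(\gamma(e^s/b)-\gamma(e^{-s}/b)\big)=2-\frac{(b+1)(bu+2)}{b^2+bu+1}=-\frac{b(b-1)(u-2)}{b^2+bu+1}\le0.
\]
Integrating from $s=0$ to $s=\log(bx)$ gives $\gamma(y)=\gamma(x)\le\gamma(1/(b^2x))$. Both $y$ and $1/(b^2x)$ lie where $\gamma$ is increasing, so $y\le1/(b^2x)$. As $x\ne y$, it follows that
\[
\kappa^{-2}=\Big(1+\frac1x\Big)\Big(1+\frac1y\Big)>\Big(1+\frac1{\sqrt{xy}}\Big)^2\ge d^2,
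\]
which is the first inequality.

For the second, we claim that $t\log(1+1/(bt))\le\log(1+t/b)$ for all $t\ge1$. The two sides agree at $t=1$, and their derivatives satisfy
\[
\log\Big(1+\frac1{bt}\Big)-\frac1{bt+1}\le\frac1{bt(bt+1)}\le\frac1{b+t}.
\]
Taking $t=bx$ and using $y\le1/(bt)$, we get $bx\log(1+y)\le\log(1+x)$. Moreover, $\lambda=x(1+y)^d$ implies $(1+\lambda)/(1+y)<(1+x)(1+y)^b$. Therefore
\[
d\theta^2=\frac x{1+x}\cdot\frac{\log\frac{1+\lambda}{1+y}}{\log(1+x)}<\frac x{1+x}\Big(1+\frac{b\log(1+y)}{\log(1+x)}\Big)\le\frac x{1+x}\Big(1+\frac1x\Big)=1.\qedhere
\]
\end{proof}

\end{document}
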